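\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\bN}{\mathbf{N}}
\newcommand{\tp}{\tilde\pi}
\def\eqn#1{\eqref{eq:#1}}

\begin{document}

\title[The quantum Szeg\H{o} Hamiltonian and weighted partitions]
      {The spectrum of the quantum Szeg\H{o} Hamiltonian \\
       and weighted partitions into distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evnin and Piensuk observed numerically that the quantized Hamiltonian of the cubic Szeg\H{o}
equation has only integer eigenvalues. We prove this and find all the eigenvalues with their
multiplicities, for any number of species of particles. They are read off from partitions into
distinct parts, cut into chains of consecutive integers. We also obtain an eigenbasis and an
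infinite family of commuting operators with explicit integer spectra. For one species, this
family separates the eigenvectors.
\end{abstract}

\maketitle

\section{Introduction}

The cubic Szeg\H{o} equation
\begin{equation}
i\,\partial_t u=\Pi(|u|^2u),\qquad u=\sum_{n\ge0}u_n(t)e^{in\vartheta},
\label{eq:1.1}
\end{equation}
in which $\Pi$ deletes the negative Fourier modes, was introduced by G\'erard and Grellier
\cite{GG1} as a model of nonlinear waves without dispersion. It is completely integrable
\cite{GG1}, \cite{GG2}, and yet it has solutions that are unbounded in high Sobolev norms
\cite{GG3}. Replacing the Fourier coefficients by operators with
$[a_n,a_m^\dagger]=\delta_{n,m}$, one is led to the Hamiltonian
\begin{equation}
H=\frac12\sum_{\substack{n,m,k,l\ge0\\ n+m=k+l}}a_n^\dagger a_m^\dagger a_ka_l .
\label{eq:1.2}
\end{equation}
It commutes with the particle number $\sum a_n^\dagger a_n$ and the momentum
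$\sum n\,a_n^\dagger a_n$. On the block where these equal $N$ and $M$, it is a finite matrix,
whose size is the number of partitions of $M$ into at most $N$ parts.

Evnin and Piensuk \cite{EP} diagonalized these matrices by computer and found only integer
eigenvalues. De Clerck and Evnin \cite{DE} studied the model systematically, combining analytic
results with empirical observations on its eigenvalues, eigenvectors and ladder operators.
They emphasized that its conservation laws exhibit integer spectra too. One such law
(see \cite{DE}) is
\begin{equation}
G=\sum_{n+m=k+l}\min(n,m,k,l)\,a_n^\dagger a_m^\dagger a_ka_l+\sum_{n\ge0}n^2a_n^\dagger a_n .
\label{eq:1.3}
\end{equation}
The problem left by this work is to prove the integrality for all $N$ and $M$, and to say which
integers occur and how often. We know of no earlier solution.

Our solution is as follows. Let $\pi$ be a partition into distinct parts, with sum $|\pi|$.
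Its \emph{chains} are its maximal strings of consecutive parts. A chain $\chi$ has least part
$s(\chi)$ and length $l(\chi)$. Then the eigenvalues of $H$ on the block $(N,M)$, listed with
multiplicity, are
\begin{equation}
|\pi|-N-M,\quad\text{where $\pi$ has $N$ parts and }\sum_{\chi}\bigl(s(\chi)-1\bigr)=M .
\label{eq:1.4}
\end{equation}
For $N=M=3$, say, the partitions are $4+5+6$, $1+4+5$ and $1+2+4$, and the eigenvalues are
$9,4,1$. It follows from \eqn{1.4} that $e^{2\pi iH}=1$, so every quantum trajectory is periodic.

The language of chain weights comes from Alladi and Berkovich \cite{AB}. They took a bounded theorem
on colored partitions and forgot the colors. This left partitions into distinct parts carrying
weights that multiply over chains, and special values of the parameters made the weights
collapse. In that way they found polynomial analogues of identities of Jacobi and Lebesgue.
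Here the colored partitions will label quantum states. A theorem of MacMahon
will show that our list of states is exact, and \eqn{1.4} will be the case in which each weight
collapses to a monomial.

In \S2 we put $H$ and $G$ in triangular form, which already gives integrality. In \S3 we write
a theorem of MacMahon as a weighted partition identity. These are combined in \S4 to prove
\eqn{1.4} for any number of species (Theorem~\ref{thm:2}). In \S5 we construct the commuting
family (Theorem~\ref{thm:3}), and in \S6 we specialize the weights. Some remaining questions
are raised in \S7. The proof of one lemma is deferred to the Appendix.

Let us end this section by fixing notation. As usual, $(q)_n=(1-q)\cdots(1-q^n)$. Let
$\bN=(N_1,\dots,N_c)$ and $N=N_1+\dots+N_c\ge1$. Take variables $x_1,\dots,x_N$, of which $N_i$
have \emph{color} $i$. Let $V=V(\bN,M)$ be the space of homogeneous polynomials of degree $M$
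that are symmetric in the variables of each color. Thus
\begin{equation}
\sum_{M\ge0}q^M\dim V(\bN,M)=\frac1{(q)_{N_1}\cdots(q)_{N_c}} .
\label{eq:1.5}
\end{equation}
We use the inner product in which monomials are orthonormal. Put
$D_i=x_i\,\partial/\partial x_i$, and let $T_{ij}$, $R_{ij}$ act on the variables $x_i,x_j$ by
\begin{equation}
T_{ij}\,x_i^kx_j^l=\sum_{n+m=k+l}x_i^nx_j^m,\qquad
R_{ij}\,x_i^kx_j^l=\sum_{n+m=k+l}\min(n,m,k,l)\,x_i^nx_j^m .
\label{eq:1.6}
\end{equation}
From now on
\begin{equation}
H=\sum_{i<j}T_{ij},\qquad G=2\sum_{i<j}R_{ij}+\sum_iD_i^2 .
\label{eq:1.7}
\end{equation}
These operators are self-adjoint, preserve degrees and commute with permutations of the
variables, so they act on $V$. For $c=1$, under the standard identification of $N$-boson states
with symmetric polynomials, $V$ is the block $(N,M)$ and \eqn{1.7} is \eqn{1.2}, \eqn{1.3}.
General $c$ describes $c$ species of bosons. If every $N_i=1$, no symmetry is imposed at all.

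\section{Polynomial approach to \eqn{1.4}}

Displaying only the arguments $x=x_i$ and $y=x_j$ of a polynomial $F$, we can write \eqn{1.6} as
\begin{align}
T_{ij}F&=\frac{xF(x,x)-yF(y,y)}{x-y},\label{eq:2.1}\\
R_{ij}F&=\frac{xy}{(x-y)^2}\bigl\{F(x,x)-F(x,y)-F(y,x)+F(y,y)\bigr\}.\label{eq:2.2}
\end{align}
Both formulas are checked on $F=x^ky^l$, for which the braces in \eqn{2.2} contain
$(x^k-y^k)(x^l-y^l)$. The same check gives
\begin{equation}
T_{ij}F=(1+D_i+D_j)F,\qquad R_{ij}F=D_iD_jF\qquad\text{when }x_i=x_j .
\label{eq:2.3}
\end{equation}

We will study $F$ through its restrictions to diagonals, a device familiar from the work of
Feigin and Stoyanovsky \cite{FS}. A \emph{placement of order $r$} is any map
$f:\{1,\dots,N\}\to\{1,\dots,r\}$, and we put
$$
F_f(y_1,\dots,y_r)=F(y_{f(1)},\dots,y_{f(N)}).
$$
The \emph{type} of $f$ is $B=(B_1,\dots,B_r)$, where $B_\nu$ is the multiset of colors of the
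variables sent to $y_\nu$. We write $l_\nu=|B_\nu|$. For $F\in V$ the polynomial $F_f$ depends
only on the type, and is also denoted by $F_B$.

Let $f[j\to\nu]$ be $f$ with its value at $j$ changed to $\nu$, and let
$$
\theta_{\nu\mu}=\frac{y_\nu}{y_\nu-y_\mu},\qquad d_\nu=y_\nu\frac{\partial}{\partial y_\nu}.
$$
Use \eqn{2.3} for the pairs with $f(i)=f(j)$ and \eqn{2.1} for all other pairs. By the chain
rule, the sum of the $D_i$ with $f(i)=\nu$ restricts to $d_\nu$. Hence, for every polynomial $F$,
\begin{equation}
(HF)_f=\sum_{\nu}\Bigl\{\binom{l_\nu}2+(l_\nu-1)d_\nu\Bigr\}F_f
+\sum_{j}\sum_{\nu\ne f(j)}l_\nu\,\theta_{\nu,f(j)}\,F_{f[j\to\nu]} .
\label{eq:2.4}
\end{equation}
(If $l_\nu=0$, then $d_\nu F_f=0$.) In the same way, \eqn{2.2} and \eqn{2.3} give
\begin{equation}
(GF)_f=\sum_\nu d_\nu^2F_f+\sum_{\mu<\nu}\theta_{\mu\nu}\theta_{\nu\mu}\,K_{\mu\nu},
\label{eq:2.5}
\end{equation}
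where $K_{\mu\nu}$ is an integer linear combination of polynomials $F_g$ with $g$ of order $r$.
The important point is that the order $r$ does not increase in \eqn{2.4} or \eqn{2.5}.

Next we introduce some orderings. For Laurent monomials, let $y^m>y^{m'}$ if $m_\nu>m'_\nu$ at
the \emph{largest} index where $m$ and $m'$ differ. List the multisets of colors by increasing
cardinality, and those of equal cardinality by increasing sum, breaking any remaining ties in a
fixed way. Compare two types of the same order at the \emph{smallest} index where they differ.
Then
\begin{equation}
\text{if $\nu>f(j)$, the type of $f[j\to\nu]$ precedes the type of $f$,}
\label{eq:2.6}
\end{equation}
because the first multiset to change loses an element.

A \emph{label} is a triple $\tau=(r,m,B)$, where $1\le r\le N$, $y^m$ is a monomial of degree
$M$ in $y_1,\dots,y_r$, and $B$ is a type of order $r$. It defines a linear form on $V$,
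$$
\tau(F)=[y^m]\,F_B .
$$
We list the labels by increasing $r$, then by decreasing $y^m$, and then by type. The
\emph{leading label} of a nonzero $F\in V$ is the first $\tau$ with $\tau(F)\ne0$. It exists,
since a bijective placement only renames the variables.

Let $\tau_1,\dots,\tau_d$, in order, be those labels that are leading for some $F\in V$, and put
\begin{equation}
V_k=\{F\in V:\ \tau_1(F)=\dots=\tau_{k-1}(F)=0\}.
\label{eq:2.7}
\end{equation}
A nonzero element of $V_k$ has leading label $\tau_k$ or a later one. Therefore $V_{d+1}=0$, and
\emph{every} label preceding $\tau_k$ vanishes on $V_k$. Moreover $V_{k+1}$ has codimension one
in $V_k$, so that
\begin{equation}
d=\dim V .
\label{eq:2.8}
\end{equation}
We now have the following

\begin{lem}
Let $\tau_k=(r,m,B)$, and set
\begin{equation}
E_k=\sum_{\nu=1}^r\Bigl\{\binom{l_\nu}2+(l_\nu-1)m_\nu\Bigr\},\qquad
E_k'=\sum_{\nu=1}^r m_\nu^2 .
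\label{eq:2.9}
\end{equation}
Then $(H-E_k)V_k\subseteq V_{k+1}$ and $(G-E'_k)V_k\subseteq V_{k+1}$.
\label{lem:1}
\end{lem}

To prove the lemma, take $F\in V_k$. Then $F_f=0$ for all $f$ of order less than $r$, and by
\eqn{2.4}, \eqn{2.5} the same is true of $HF$ and $GF$. For $f$ of order $r$, no monomial of
$F_f$ exceeds $y^m$. Write $\kappa(f)=[y^m]F_f$, and note that $\kappa(f)=0$ if the type of $f$
precedes $B$.

Expand the $\theta$'s as power series in $y_1/y_2,\dots,y_{r-1}/y_r$. For $\nu>\mu$,
\begin{equation}
\theta_{\nu\mu}=1+\sum_{p\ge1}\Bigl(\frac{y_\mu}{y_\nu}\Bigr)^p,\qquad
\theta_{\mu\nu}=-\sum_{p\ge1}\Bigl(\frac{y_\mu}{y_\nu}\Bigr)^p,
\label{eq:2.10}
\end{equation}
and multiplication by $y_\mu/y_\nu$ strictly lowers every monomial. So no monomial of $(HF)_f$
or $(GF)_f$ exceeds $y^m$. With $l_\nu$ referring for the moment to $f$, we find
\begin{equation}
[y^m](HF)_f=\sum_\nu\Bigl\{\binom{l_\nu}2+(l_\nu-1)m_\nu\Bigr\}\kappa(f)
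+\sum_j\sum_{\nu>f(j)}l_\nu\,\kappa(f[j\to\nu])
\label{eq:2.11}
\end{equation}
and $[y^m](GF)_f=E'_k\,\kappa(f)$. If the type of $f$ equals or precedes $B$, the double sum in
\eqn{2.11} is zero by \eqn{2.6}. Thus $\tau_k$ and all earlier labels vanish on $HF-E_kF$ and on
$GF-E'_kF$, which proves the lemma.

By Lemma~\ref{lem:1}, the eigenvalues of $H$ are the integers $E_1,\dots,E_d$. It remains to find
the leading labels.

\section{MacMahon's theorem as a weighted partition identity}

By a \emph{colored partition} $\pi$ we mean a partition $\tp$ into distinct parts in which each
part is given one of the colors $1,\dots,c$, without restriction. Let $w_j$ be the color of the
part $j$, with $w_j=0$ if $j$ is not a part. In particular $w_0=0$. An \emph{ascent} of $\pi$ is
an index $i\ge0$ with $w_i<w_{i+1}$. Let $\mathcal C(\bN,M)$ be the set of colored partitions
that have $N_i$ parts of color $i$ for each $i$, and whose ascents add up to $M$.

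If $i$ is an ascent, then $i+1$ belongs to some chain $\chi$ of $\tp$. The index $s(\chi)-1$ is
an ascent for every coloring, and any other ascent compares two parts of one chain. Different
chains can therefore be colored independently, as in \cite[\S4]{AB}. Give a part of color $v$
the weight $A_v$ and an ascent $i$ the weight $q^i$. The total weight of the colorings of $\tp$
is then
\begin{equation}
\omega(\tp)=\prod_\chi\omega(\chi),
\label{eq:3.1}
\end{equation}
where a chain with least part $s$ and length $l$ has the weight
\begin{equation}
\omega(\chi)=q^{s-1}\sum_{1\le v_1,\dots,v_l\le c}A_{v_1}\cdots A_{v_l}
\prod_{\substack{1\le i<l\\ v_i<v_{i+1}}}q^{s-1+i}.
\label{eq:3.2}
\end{equation}
These weights can be summed by means of a classical result \cite[Chapter 3]{A}.

\begin{thm} (MacMahon)\\
Let $L=N_0+N_1+\dots+N_c$. As $w_1\cdots w_L$ runs over the words in which each letter $v$ occurs
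$N_v$ times, the generating function for $\sum_{w_i>w_{i+1}}i$ is
$$
\frac{(q)_L}{(q)_{N_0}(q)_{N_1}\cdots(q)_{N_c}} .
$$
\label{thm:1}
\end{thm}

Reversing the order of the alphabet shows that $w_i>w_{i+1}$ may be replaced by $w_i<w_{i+1}$.
Let $\mathcal D_L$ be the set of partitions into distinct parts $\le L$. Then
Theorem~\ref{thm:1} becomes the polynomial identity
\begin{equation}
\sum_{\tp\in\mathcal D_L}\omega(\tp)=
\sum_{N_1+\dots+N_c\le L}\frac{(q)_L\,A_1^{N_1}\cdots A_c^{N_c}}
{(q)_{L-N_1-\dots-N_c}(q)_{N_1}\cdots(q)_{N_c}} .
\label{eq:3.3}
\end{equation}
Letting $L\to\infty$ in \eqn{3.3} and comparing with \eqn{1.5}, we obtain

\begin{crl}
The set $\mathcal C(\bN,M)$ has exactly $\dim V(\bN,M)$ elements.
\label{crl:1}
\end{crl}

\section{Multicolor extension of \eqn{1.4}}

Let $\pi\in\mathcal C(\bN,M)$ have the ascents $m_1<\dots<m_r$. After each ascent, the word $w$
decreases weakly up to the next one. So the parts of $\pi$ fall into $r$ nonempty segments
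\begin{equation}
m_\nu+1,\ m_\nu+2,\ \dots,\ m_\nu+l_\nu\qquad(1\le\nu\le r),
\label{eq:4.1}
\end{equation}
along each of which the colors decrease weakly. Let $B_\nu$ be the multiset of colors in the
$\nu$th segment, and put $\tau(\pi)=(r,m,B)$. This is a label, and it determines $\pi$. When
$c=1$, the segments are just the chains.

The connection with \S2 is provided by the following gap conditions, proved in the Appendix.

\begin{lem}
If $(r,m,B)$ is a leading label, then no $B_\nu$ is empty, and
\begin{equation}
m_{\nu+1}-m_\nu\ge l_\nu\qquad(1\le\nu<r),
\label{eq:4.2}
\end{equation}
with equality only if $\min B_\nu<\max B_{\nu+1}$.
\label{lem:2}
\end{lem}

Given a leading label, form the segments \eqn{4.1}, and color the $\nu$th one with the elements
of $B_\nu$ in weakly decreasing order. By Lemma~\ref{lem:2} the segments are disjoint, and the
color rises wherever two of them touch. The resulting colored partition $\pi$ thus has exactly
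the ascents $m_1,\dots,m_r$, and the given label is $\tau(\pi)$. So the leading labels form a
subset of $\{\tau(\pi):\pi\in\mathcal C(\bN,M)\}$. By \eqn{2.8} and Corollary~\ref{crl:1} the two
sets have the same size. Hence
\begin{equation}
\{\tau_1,\dots,\tau_d\}=\{\tau(\pi):\ \pi\in\mathcal C(\bN,M)\}.
\label{eq:4.3}
\end{equation}

For $\tau(\pi)=(r,m,B)$, choose a placement $f$ of type $B$. Let $\Phi_\pi\in V$ be the average,
over the color-preserving permutations of the variables, of
\begin{equation}
\prod_{\nu=1}^r h_{m_\nu}\bigl(x_j:\ f(j)=\nu\bigr),
\label{eq:4.4}
\end{equation}
where $h_n$ is the complete homogeneous symmetric polynomial of degree $n$. We are ready for the
main result.

\begin{thm}
The polynomials $\Phi_\pi$, $\pi\in\mathcal C(\bN,M)$, form a basis of $V(\bN,M)$. Let $\Psi_\pi$
be the basis obtained from it by Gram--Schmidt orthogonalization in the order of the labels
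$\tau(\pi)$. Then
\begin{equation}
H\Psi_\pi=\bigl(|\pi|-N-M\bigr)\Psi_\pi,\qquad
G\Psi_\pi=\bigl(m_1^2+\dots+m_r^2\bigr)\Psi_\pi,
\label{eq:4.5}
\end{equation}
where $m_1,\dots,m_r$ are the ascents of $\pi$.
\label{thm:2}
\end{thm}

To see this, write $\Phi_k$, $\Psi_k$ for $\Phi_\pi$, $\Psi_\pi$ when $\tau(\pi)=\tau_k$. The
product \eqn{4.4} is the sum of all the monomials that $f$ turns into $y^m$. Therefore
$\tau_k(F)=\langle F,\Phi_k\rangle$ for $F\in V$, and $V_k$ is the orthogonal complement of
$\Phi_1,\dots,\Phi_{k-1}$. Since $V_{d+1}=0$ and $d=\dim V$, the $\Phi_k$ form a basis. Also,
$\Psi_k$ spans the orthogonal complement of $V_{k+1}$ in $V_k$.

We now argue as in the theory of Macdonald polynomials \cite[Chapter VI]{M}. For any self-adjoint
operator $X$ on $V$,
\begin{equation}
(X-\xi_k)V_k\subseteq V_{k+1}\ \text{ for all $k$}\quad\Longrightarrow\quad
X\Psi_k=\xi_k\Psi_k\ \text{ for all $k$}.
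\label{eq:4.6}
\end{equation}
Indeed, $(X-\xi_k)\Psi_k$ lies in $V_{k+1}$. It is also orthogonal to $V_{k+1}$, because $X$
preserves that space. By Lemma~\ref{lem:1} we may apply \eqn{4.6} to $H$ and $G$. Finally,
\eqn{4.1} gives
$$
|\pi|-N-M=\sum_\nu\Bigl\{l_\nu m_\nu+\binom{l_\nu+1}2-l_\nu-m_\nu\Bigr\}=E_k .
$$
This proves Theorem~\ref{thm:2}. For $c=1$ the ascents are the numbers $s(\chi)-1$, and we have
\eqn{1.4}.

As an illustration, return to $c=1$ and $N=M=3$. Up to constant factors, the polynomials
$\Phi_\pi$ for $4+5+6$, $1+4+5$ and $1+2+4$ are
$$
P_1=h_3(x_1,x_2,x_3),\qquad P_2=\sum_{i<j}h_3(x_i,x_j),\qquad P_3=x_1^3+x_2^3+x_3^3 .
$$
Directly from \eqn{1.6} one finds $HP_1=9P_1$, $HP_2=4P_2+6P_1$ and $HP_3=P_3+2P_2$.

\section{An infinite family of conservation laws}

For a generic solution of \eqn{1.1}, G\'erard and Grellier \cite{GG2} expressed the generating
function of the classical conservation laws as a product
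\begin{equation}
\prod_j\frac{1-\sigma_j^2z}{1-\rho_j^2z},
\label{eq:5.1}
\end{equation}
where $\rho_1>\sigma_1>\rho_2>\cdots$ are the singular values of two Hankel operators. We will
show that \eqn{5.1} holds in the quantum theory, with one factor for each chain. A product formula
of this kind was found for the quantum Benjamin--Ono equation by Nazarov and Sklyanin \cite{NS}.

Adjoin one more variable $x_0$, and let $\tilde H=\sum_{0\le i<j\le N}T_{ij}$. Regard $F\in V$ as
a polynomial that does not depend on $x_0$, and define, for $p\ge0$,
\begin{equation}
Q_pF=\bigl(\tilde H^pF\bigr)\big|_{x_0=0},\qquad
I_p=\sum_{i=0}^p\binom pi Q_i\,(-H)^{p-i}.
\label{eq:5.2}
\end{equation}
These operators preserve $V$. Each $Q_p$ is self-adjoint, since
$\langle Q_pF,F'\rangle=\langle\tilde H^pF,F'\rangle$ for $F,F'\in V$.

\begin{thm}
The operators $H,G,I_1,I_2,\dots$ commute and have integer eigenvalues. For every colored
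partition $\pi$,
\begin{equation}
\sum_{p\ge0}z^pI_p\Psi_\pi=
\prod_\chi\frac{1-\bigl(s(\chi)-1\bigr)z}{1-\bigl(s(\chi)+l(\chi)-1\bigr)z}\;\Psi_\pi,
\label{eq:5.3}
\end{equation}
where the product is over the chains of $\tp$. This product determines $\tp$. In particular, for
$c=1$ every joint eigenspace of the $I_p$ is one-dimensional.
\label{thm:3}
\end{thm}

To prove \eqn{5.3}, let $\tau(\pi)=\tau_k=(r,m,B)$ and $F\in V_k$. For a placement $f$ of order
$r'$ and for $0\le e\le r'$, let $U_p(f,e)$ be the value of $\tilde H^pF$ at $x_j=y_{f(j)}$
$(j\ge1)$ and $x_0=y_e$, where $y_0=0$. Apply \eqn{2.4} to $\tilde H$, with the variables
$y_0,\dots,y_{r'}$, and then set $y_0=0$. We get $\theta_{\nu0}=1$ and $\theta_{0\nu}=0$, so none
of $x_1,\dots,x_N$ is moved to $y_0$. Thus \eqn{2.4} expresses the $U_{p+1}(f,e)$ in terms of the
$U_p(f,e)$ of the same order.

Start from $U_0(f,e)=F_f$ and repeat the proof of Lemma~\ref{lem:1}. By induction on $p$ we get
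three facts. First, $U_p(f,e)=0$ if $r'<r$. Second, if $r'=r$, no monomial of $U_p(f,e)$ exceeds
$y^m$. Third, $[y^m]U_p(f,e)=0$ if the type of $f$ precedes $B$. For the third, note that each
term in the analogue of \eqn{2.11} either keeps $f$ or replaces it by a placement of earlier type.

Now fix $f$ of type $B$, and put $\kappa_p(e)=[y^m]U_p(f,e)$. In the double sum of \eqn{2.11}, only
the moves of $x_0$ survive. Placing $x_0$ at $y_e$, $e\ge1$, changes $l_e$ to $l_e+1$, and so adds
$m_e+l_e$ to $E_k$. With the convention $m_0=l_0=0$, this gives
\begin{equation}
\kappa_{p+1}=(E_k+J)\kappa_p,\qquad
(J\kappa)(e)=(m_e+l_e)\kappa(e)+\sum_{\nu>e}l_\nu\kappa(\nu).
\label{eq:5.4}
\end{equation}
Here $\kappa_0=\tau_k(F)\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, and $\tau_k(Q_pF)=\kappa_p(0)$.
So \eqn{4.6} applies to $Q_p$ with $\xi_k=((E_k+J)^p\mathbf 1)(0)$. By \eqn{5.2} and the binomial
theorem,
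$$
I_p\Psi_\pi=(J^p\mathbf 1)(0)\,\Psi_\pi .
$$
Let $g_e=\sum_pz^p(J^p\mathbf 1)(e)$ and $S_e=1+z\sum_{\nu>e}l_\nu g_\nu$. The equation
$g=\mathbf 1+zJg$ says that $(1-(m_e+l_e)z)g_e=S_e$. Therefore $S_r=1$, $g_0=S_0$, and
$$
S_{e-1}=S_e+zl_eg_e=S_e\,\frac{1-m_ez}{1-(m_e+l_e)z}\qquad(1\le e\le r).
$$
It follows from \eqn{4.1} that
\begin{equation}
g_0=\prod_{\nu=1}^r\frac{1-m_\nu z}{1-(m_\nu+l_\nu)z}=\prod_{j\in\tp}\frac{1-(j-1)z}{1-jz}.
\label{eq:5.5}
\end{equation}
The last product telescopes along each chain, which yields \eqn{5.3}.

The series \eqn{5.5} has integer coefficients. All our operators are diagonal in the basis
$\Psi_\pi$, so they commute. Since chains are maximal, the numbers $s(\chi)-1$ and
$s(\chi)+l(\chi)-1$ are all different. They can thus be recovered from the zeros and poles in
\eqn{5.3}, a missing zero indicating a chain with $s(\chi)=1$. This completes the proof of
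Theorem~\ref{thm:3}.

Expanding \eqn{5.5}, we see that $I_1=N$ and $I_2=H+M+\binom{N+1}2$.

\section{Specializations of the weights}

Let $\mathcal D$ be the set of all partitions into distinct parts. If we forget the colors in
Theorem~\ref{thm:2}, and let the vacuum contribute $1$, we arrive at

\begin{crl}
With the weights \eqn{3.1} and \eqn{3.2},
\begin{equation}
\sum_{\bN,M}A_1^{N_1}\cdots A_c^{N_c}\,q^M\operatorname{Tr}_{V(\bN,M)}t^{H+N+M}
=\sum_{\tp\in\mathcal D}\omega(\tp)\,t^{|\tp|}.
\label{eq:6.1}
\end{equation}
\label{crl:2}
\end{crl}

At $q=1$ the weight \eqn{3.2} reduces to $(A_1+\dots+A_c)^l$, and \eqn{6.1} becomes
\begin{equation}
\prod_{j\ge1}\bigl(1+(A_1+\dots+A_c)t^j\bigr).
\label{eq:6.2}
\end{equation}
So for one species of bosons, $H+N+M$ has the spectrum of free fermions with the energy levels
$1,2,3,\dots$.

For $c=1$ and general $q$, the weight is the monomial $A^lq^{s-1}$. Let $Z_L$ be the right side
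of \eqn{6.1} restricted to $\mathcal D_L$. A part $L$ either prolongs a chain or starts a new one.
Hence $Z_0=1$, $Z_1=1+At$, and
\begin{equation}
Z_L=(1+At^L)Z_{L-1}-At^L(1-q^{L-1})Z_{L-2}.
\label{eq:6.3}
\end{equation}
This generates the multiplicities of the eigenvalues of \eqn{1.2}. It has the same shape as the
recurrence \cite[(6.12)]{AB} for the polynomial analogue of Lebesgue's identity, the constant
chain weight used there being replaced by $q^{s(\chi)-1}$.

Still with $c=1$, arrange the nonzero numbers among $s(\chi)+l(\chi)-1$ and $s(\chi)-1$ as
$\lambda_1>\lambda_2>\cdots$. This is a bijection of $\mathcal D$ onto itself, and it turns
\eqn{1.4} into the following

\begin{crl}
The eigenvalues of \eqn{1.2} on the block $(N,M)$, with multiplicity, are
\begin{equation}
\tfrac12\bigl(\lambda_1^2-\lambda_2^2+\lambda_3^2-\cdots\bigr)-\tfrac12(N+2M),
\label{eq:6.4}
\end{equation}
where $\lambda$ runs over the partitions of $N+2M$ into distinct parts with
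$\lambda_1-\lambda_2+\lambda_3-\dots=N$. The corresponding eigenvalue of \eqn{1.3} is
$\lambda_2^2+\lambda_4^2+\cdots$.
\label{crl:3}
\end{crl}

Comparing \eqn{5.1} with \eqn{5.3}, we see that quantization replaces
$\rho_1^2,\sigma_1^2,\rho_2^2,\dots$ by the integers $\lambda_1,\lambda_2,\lambda_3,\dots$.
If a particle in the mode $n$ is recorded as the part $2n+1$, the usual basis of the block
consists of the partitions of $N+2M$ into $N$ odd parts. The usual basis and the eigenbasis are
therefore counted by the two sides of Euler's theorem on odd and distinct parts.

The weights also account for every other kind of statistics. In $\mathbb C[x_1,\dots,x_N]$, let
$W(\tp)$ be the joint eigenspace of the $I_p$ attached to $\tp$ by \eqn{5.3}. It is a graded module
for the symmetric group. By Theorem~\ref{thm:3}, its invariants under the color-preserving
permutations have a basis indexed by the colorings of $\tp$ with $N_i$ parts of color $i$. The
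dimensions of such spaces of invariants are the monomial coefficients of the Frobenius
characteristic \cite[Chapter I]{M}. Hence the graded Frobenius characteristic of $W(\tp)$, in the
variables $A_1,\dots,A_c$, is exactly $\omega(\tp)$.

\section{Outlook}

Theorem~\ref{thm:2} produces the eigenvectors by orthogonalization. We have not found closed
formulas for their norms, or for the matrix elements of $a_n^\dagger$ between them. Such formulas
would help one to see how the unbounded solutions of \eqn{1.1} emerge from periodic quantum motion
in the classical limit. It also remains to express the conservation laws and ladder operators
considered in \cite{DE}, other than \eqn{1.2} and \eqn{1.3}, in the basis $\Psi_\pi$.

\section{Appendix}

Here we prove Lemma~\ref{lem:2}. Let $(r,m,B)$ be the leading label of $F\in V$. A placement of
order $r$ that omits a value is, after renaming the $y$'s, a placement of order $r-1$. Hence
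\begin{equation}
F_{B'}=0\quad\text{for every type $B'$ of order $r$ having an empty entry.}
\label{eq:A.1}
\end{equation}
In particular, no $B_\nu$ is empty.

Fix $\nu<r$, and put $l=l_\nu$ and $g=m_{\nu+1}-m_\nu$. We describe a multiset of colors by its
vector of multiplicities. Let $b$ be the vector of $B_\nu$, and $n$ the vector of the union of
$B_\nu$ and $B_{\nu+1}$. For each $\mu\ne\nu,\nu+1$, set the variables of $F$ belonging to $B_\mu$
equal to $y_\mu$ and extract the coefficient of $y_\mu^{m_\mu}$. What is left is a polynomial
$\varphi$ in $n_i$ variables of each color $i$. It is symmetric in each color and homogeneous of
degree $m_\nu+m_{\nu+1}$.

For a vector $k$ with $0\le k\le n$ componentwise, let $\varphi_k(u,v)$ be the value of $\varphi$
when $k_i$ variables of color $i$ equal $u$, for each $i$, and all the others equal $v$. The
coefficients of $\varphi_k$ are coefficients of $F_{B'}$, where $u=y_\nu$, $v=y_{\nu+1}$, and $B'$
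is $B$ with $B_\nu,B_{\nu+1}$ replaced by $k,n-k$. No monomial of $F_{B'}$ exceeds $y^m$, so
$u^{m_\nu}$ divides $\varphi_k$. Since $\varphi_k(u,v)=\varphi_{n-k}(v,u)$, so does $v^{m_\nu}$.
As $\varphi_b\ne0$, we have $g\ge0$, and
\begin{equation}
\psi_k(u)=u^{-m_\nu}\varphi_k(u,1)\quad\text{is a polynomial of degree at most $g$.}
\label{eq:A.2}
\end{equation}
Put $\gamma(k)=\psi_k(0)=[y^m]F_{B'}$ and $|k|=\sum k_i$. From the ordering of types and from
\eqn{A.1},
\begin{equation}
\gamma(b)\ne0,\qquad \gamma(k)=0\ \text{ if $k$ precedes $b$},\qquad \gamma(n)=0 .
\label{eq:A.3}
\end{equation}
In particular, $\gamma(k)=0$ for $|k|<l$.

We claim that $\gamma(k)$ is given by a polynomial in $k$ of total degree at most $g$. Expand
$\varphi$ about the point $(1,\dots,1)$. The homogeneous component of degree $j$ is symmetric in
each color, so it is a polynomial of degree at most $j$ in the power sums of the separate colors.
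If $k_i$ increments of color $i$ equal $h$ and the rest are zero, the $p$th power sum of that color
is $k_ih^p$. So the coefficient of $h^j$ in $\varphi_k(1+h,1)$ is a polynomial in $k$ of degree at
most $j$. Multiplying by the series $(1+h)^{-m_\nu}$, we see that the same is true of
$\psi_k(1+h)$. By \eqn{A.2} only the powers $h^j$ with $j\le g$ occur, and the claim follows on
setting $h=-1$.

Newton's interpolation formula gives, for $0\le k\le n$,
\begin{equation}
\gamma(k)=\sum_{0\le j\le k}\delta(j)\prod_i\binom{k_i}{j_i},\qquad
\delta(j)=\sum_{0\le j'\le j}(-1)^{|j|-|j'|}\gamma(j')\prod_i\binom{j_i}{j'_i}.
\label{eq:A.4}
\end{equation}
By the claim, $\delta(j)=0$ for $|j|>g$. By \eqn{A.3}, $\delta(j)=0$ for $|j|<l$, and
$\delta(j)=\gamma(j)$ for $|j|=l$. Since $\delta(b)=\gamma(b)\ne0$, we conclude that $g\ge l$,
which is \eqn{4.2}.

Suppose finally that $g=l$. Then \eqn{A.4} with $k=n$ reads
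\begin{equation}
0=\sum_{\substack{0\le j\le n\\ |j|=l}}\gamma(j)\prod_i\binom{n_i}{j_i}.
\label{eq:A.5}
\end{equation}
The term $j=b$ is not zero, so $\gamma(j)\ne0$ for some other $j$ in this sum. By \eqn{A.3}, this
$j$ comes after $b$. Now if $\min B_\nu\ge\max B_{\nu+1}$, then $B_\nu$ consists of the $l$ largest
elements of the union. Its sum would exceed that of every other $l$-element submultiset, and no
such $j$ could come after it. Hence $\min B_\nu<\max B_{\nu+1}$, and Lemma~\ref{lem:2} is proved.

\begin{thebibliography}{99}

\bibitem{AB} K.~Alladi and A.~Berkovich,
\emph{New polynomial analogues of Jacobi's triple product and Lebesgue's identities},
Adv. in Appl. Math. \textbf{32} (2004), 801--824.

\bibitem{A} G.~E.~Andrews, \emph{The Theory of Partitions}, Addison-Wesley, Reading, 1976.

\bibitem{DE} M.~De Clerck and O.~Evnin, \emph{A superintegrable quantum field theory},
arXiv preprint, 2025.

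\bibitem{EP} O.~Evnin and W.~Piensuk, \emph{Quantum resonant systems, integrable and chaotic},
J. Phys. A \textbf{52} (2019), 025102.

\bibitem{FS} B.~L.~Feigin and A.~V.~Stoyanovsky,
\emph{Functional models for representations of current algebras and semi-infinite Schubert cells},
Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem{GG1} P.~G\'erard and S.~Grellier, \emph{The cubic Szeg\H{o} equation},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 761--810.

\bibitem{GG2} P.~G\'erard and S.~Grellier, \emph{Invariant tori for the cubic Szeg\H{o} equation},
Invent. Math. \textbf{187} (2012), 707--754.

\bibitem{GG3} P.~G\'erard and S.~Grellier,
\emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque \textbf{389} (2017).

\bibitem{M} I.~G.~Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NS} M.~Nazarov and E.~Sklyanin,
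\emph{Integrable hierarchy of the quantum Benjamin--Ono equation}, SIGMA \textbf{9} (2013), 078.

\end{thebibliography}

\end{document}
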